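\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\arabic*)}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The connection problem for travelling waves\\ in reaction-diffusion equations on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Travelling waves of a reaction-diffusion equation on a cylinder $\R\times\Omega$ are heteroclinic solutions of the elliptic problem
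\[
\partial_t^2u-c\,\partial_tu+\Delta u+f(x,u)=0,\qquad t\in\R,\ x\in\Omega .
\]
Floer and Conley theory force such waves to exist, but do not say which stationary solutions they connect. We solve this connection problem on Neumann strips, for every dissipative nonlinearity with hyperbolic stationary solutions and every speed with $c^2>4\max f_u$. A wave exists precisely when the parabolic equation on the cross-section has the same connection, and this can be read off from zero numbers. The factor $4$ is optimal. At lower speeds, and also for superlinear $f$, a connection can only be lost through a wave of index at most zero; a version of this holds for gradient systems in any dimension. As a result we find all connections, at every speed, for the Nagumo equation and for focusing power nonlinearities on a strip. Finally, we show that in any dimension a generic local nonlinearity makes all waves transverse at almost every speed.
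\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When reaction and diffusion take place in a long tube, one stationary pattern on the cross-section typically gives way to another through a front moving along the axis. The basic structural question about such fronts is the \emph{connection problem}: given two patterns and a speed, is there a wave of this speed in which the second pattern replaces the first?

Bakker, van den Berg and Vandervorst \cite{BBV} built a Floer homology whose boundary operator counts these waves. For a large class of nonlinearities they deduced that every hyperbolic stationary solution, with at most one exception, is an end of a wave of any prescribed nonzero speed. Their argument identifies neither the other end of the wave nor its direction. They also name two limitations of the theory. It does not detect waves of index zero, which occur at special speeds, and the count is defined only after a nonlocal perturbation of the equation.

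In this paper we determine the connections themselves, relate them to the waves of index zero, and show that nonlocal perturbations are unnecessary. We begin with the results, and then compare them with earlier work and with a familiar example.

\subsection{Main results}

Let $\Omega\subset\R^d$ be a smooth bounded domain with Dirichlet or Neumann boundary conditions, or a flat torus. Let $F:\overline\Omega\times\R^n\to\R$ be smooth and put $f=\nabla_uF$. A function $\phi(s,x_0,x)=u(x_0+cs,x)$ solves the reaction-diffusion equation $\partial_s\phi=\partial_{x_0}^2\phi+\Delta\phi+f(x,\phi)$ on $\R\times\Omega$ when
\begin{equation}\label{TWE}\tag{TWE}
\partial_t^2u-c\,\partial_tu+\Delta u+f(x,u)=0 .
\end{equation}
By reflection it suffices to consider $c>0$. The \emph{stationary solutions} are the bounded solutions independent of $t$. They are critical points of
\[
E(z)=\int_\Omega \tfrac12|\nabla z|^2-F(x,z)\,dx .
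\]
The Morse index $m(z)$ is the number of positive eigenvalues of $\Delta+f_u(x,z)$, and $z$ is \emph{hyperbolic} if zero is not an eigenvalue. We call $f$ \emph{regular} if all stationary solutions are hyperbolic.

A \emph{wave from $z$ to $z'\neq z$} is a bounded solution of \eqref{TWE} which converges uniformly to $z$ as $t\to-\infty$ and to $z'$ as $t\to+\infty$. Thus $z'$ invades $z$. The \emph{index} of the wave is $m(z)-m(z')$. The wave is \emph{transverse} if the linearised equation is onto; see section \ref{sec:fredholm}. We regard heteroclinic orbits of the parabolic equation on the cross-section,
\begin{equation}\label{PE}\tag{PE}
\partial_tu=\Delta u+f(x,u),
\end{equation}
as waves of speed $c=\infty$.

We use one of the following two hypotheses.
\begin{enumerate}[label=\textbf{(f\arabic*)}]
\item There is an $R$ such that $f(x,u)\cdot u<0$ for $|u|>R$. Here $d$ and $n$ are arbitrary.
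\item We have $n=1$ and $|f|\le C(1+|u|^p)$, where either $d=1$, or $d=2$ and $p\le3$. There are $q>2$ and a smooth function $\eta$ with $\eta(0)=0$ and $|\eta'|\le1$ such that
\[
f(x,u)\eta(u)\ge\max\{qF(x,u),\,C^{-1}|u|^q\}-C .
\]
\end{enumerate}
Hypothesis (f2) covers the smooth members of the four superlinear families in \cite{BBV}, whose leading terms are $\pm\alpha(x)|u|^{p-1}u$ and $\pm\alpha(x)|u|^p$. Take $\eta=\pm u$ and $\eta=\pm(\sqrt{1+u^2}-1)$, respectively.

By a \emph{strip} we mean the case $n=1$, $\Omega=(0,L)$, with Neumann conditions. We write $\cZ(w)$ for the number of sign changes of a function on $[0,L]$.

\begin{main}[Fast waves on strips]\label{A}
On a strip, let $f$ be regular and satisfy (f1), and put $\Lambda=\max\{f_u(x,u):x\in[0,L],\ |u|\le R\}$. Suppose $c^2>4\Lambda$. For stationary solutions $z\ne z'$ the following are equivalent:
\begin{enumerate}
\item there is a wave of speed $c$ from $z$ to $z'$;
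\item equation \eqref{PE} has an orbit from $z$ to $z'$;
\item $m(z)>m(z')$, and there is no stationary solution $y$ with $y(0)$ strictly between $z(0)$ and $z'(0)$ and $\cZ(z-y)=\cZ(z'-y)=\cZ(z-z')$.
\end{enumerate}
All waves of speed $c$ are transverse. Those from $z$ to $z'$ form a manifold of dimension $m(z)-m(z')$, and if this number is $1$ the wave is unique up to translation. The factor $4$ cannot be replaced by a smaller one.
\end{main}

Condition (3) involves only an ordinary differential equation. The next theorem applies to all speeds and all dimensions. An \emph{odd cascade} from $z$ to $z'$ is a sequence of stationary solutions $z=z_0,z_1,\dots,z_r=z'$, $r\ge1$, with $m(z_{i-1})=m(z_i)+1$, such that the orbits of \eqref{PE} from $z_{i-1}$ to $z_i$ are all transverse and, up to translation, odd in number.

\begin{main}[All speeds]\label{B}
Let $f$ be regular and satisfy (f1) or (f2). Suppose there is an odd cascade from $z$ to $z'$. Then for every $c>0$ at least one of the following holds:
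\begin{enumerate}
\item there is a wave of speed $c$ from $z$ to $z'$, and there are infinitely many, distinct up to translation, if $m(z)-m(z')\ge2$;
\item there is a wave of index at most $0$, with speed in $[c,\infty]$, whose end states have energies in $[E(z'),E(z)]$.
\end{enumerate}
On a strip, an odd cascade exists whenever \eqref{PE} has an orbit from $z$ to $z'$, and the speed in (2) is finite.
\end{main}

The theorem can be used in both directions. If slow waves from $z$ to $z'$ can be ruled out, it produces a wave of index at most zero (corollary \ref{cor:zero}). This carries out the comparison of slow and fast speeds proposed in \cite{BBV}. Conversely, every wave lowers $E$. If larger energy implies larger Morse index, alternative (2) is therefore impossible, and the connection exists at \emph{every} speed. For the standard model equations this settles the problem completely.

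\begin{main}[Model equations]\label{C}
Consider a strip, any speed $c>0$, and stationary solutions $z\neq z'$.
\begin{enumerate}
\item Let $f(u)=u(1-u)(u-a)$ with $0<a\le\frac12$, and assume that $a(1-a)L^2/\pi^2$ is not the square of an integer. Put $c_*=(1-2a)/\sqrt2$. If $z'\ne1$, a wave of speed $c$ from $z$ to $z'$ exists if and only if $m(z)>m(z')$. A wave from $z$ to $1$ exists if and only if either $m(z)>0$ and $c>c_*$, or $z=0$ and $c=c_*$.
\item Let $f(u)=\lambda u+u^p$ with $\lambda>0$ and $p\ge3$ an odd integer, and assume that $\lambda L^2/\pi^2$ is not the square of an integer. A wave of speed $c$ from $z$ to $z'$ exists if and only if $m(z)>m(z')$.
\end{enumerate}
\end{main}

In case (2) there are two stationary solutions of each Morse index greater than $m(0)$. So the waves of any fixed speed form an infinite directed graph containing every edge that the energy permits.

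Our last result requires no growth condition. Let $\cH$ be the Fr\'echet space of smooth functions on $\overline\Omega\times\R^n$ that decay rapidly in $u$ together with all derivatives.

\begin{main}[Generic structure]\label{D}
Let $d$, $n$ and $F$ be arbitrary. For $h$ in a residual subset of $\cH$, the nonlinearity $\nabla_u(F+h)$ is regular and has the following properties.
\begin{enumerate}
\item No wave of finite speed has negative index. Up to translation there are at most countably many waves of index $0$, all finite speeds taken together.
\item For almost every $c>0$, all waves of speed $c$ are transverse.
\item For each such $c$, if there are waves from $z$ to $z'$ and from $z'$ to $z''$, then there are infinitely many waves from $z$ to $z''$.
\end{enumerate}
\end{main}

Hence, generically, the boundary operator of \cite{BBV} can be computed by counting solutions of the partial differential equation itself. In the situation of theorem \ref{A} no perturbation at all is needed, and its matrix entries are given by condition (3).

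\subsection{Comparison to earlier work}

Monotone waves between ordered states are well understood \cite{Gardner,BN}, and so are the fronts obtained by minimisation \cite{LMN}. Waves between unordered, unstable patterns have been approached in two ways. For sufficiently large speeds, \eqref{TWE} is a singular perturbation of \eqref{PE} \cite{CMS,Scheel}. For arbitrary speeds there are the topological results \cite{Mielke,FSV,BBV}, with an analogue for nonlocal equations in \cite{BB}. To our knowledge, neither an explicit range of speeds on which the connection graph is known for all nonlinearities, nor the classification in theorem \ref{C}, was available.

The connection problem for \eqref{PE} on an interval was solved in \cite{Henry,Angenent,BF,FR,Wolfrum}. We use that solution; in particular, the equivalence of (2) and (3) in theorem \ref{A} is Wolfrum's theorem. Combining the maximum principle with the Jordan curve theorem is Matano's idea \cite{Matano}. For its use in elliptic problems, and for the asymptotics of solutions on strips, see \cite{CMV,BMPS}. Our nodal proof of transversality follows the pattern of Henry and Angenent.

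Degree theory for travelling waves goes back to \cite{VVV}, and our glueing ansatz is a variant of Lin's method \cite{Lin}. We glue compact sets of nonzero degree, so no transversality is needed at the speed under consideration. A different topological route to long connections, for attractors of bistable flows, is due to Mischaikow \cite{Mischaikow}.

Generic transversality is known for scalar equations \eqref{PE} by Brunovsk\'y and Pol\'a\v cik \cite{BP}, and for travelling fronts when $\Omega$ is a point by Joly and Risler \cite{JR}. From \cite{BP} we take the idea of testing the adjoint solution against the tail of the orbit.

\subsection{Future work}

For a general nonlinearity on a strip and $c^2\le4\Lambda$, we do not exclude waves that have no parabolic counterpart, and we do not locate the waves of index zero. Our results on strips are stated for Neumann conditions because that is the setting of the parabolic theorems we quote. Hyperbolicity is assumed throughout.

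\subsection{A classical example}

Consider $u''-cu'+u(1-u)(u-a)=0$ with $0<a<\frac12$. The parabolic equation $u'=f(u)$ connects $a$ to both $0$ and $1$. The first connection persists at all speeds. The second persists for $c>c_*$ and is absent for $c\le c_*$. At $c=c_*$ it breaks into a wave from $a$ to $0$ followed by the bistable front from $0$ to $1$, which has index zero. Theorem \ref{B} says that a breaking of this kind is the only way to lose a connection, however unstable the patterns involved may be.

\subsection{Outline of the paper}

In section \ref{sec:extended} we write the equations for all $c\in(0,\infty]$ as one continuous family of Fredholm maps. Section \ref{sec:compact} contains the compactness results. In section \ref{sec:moduli} we continue the waves of index one from $c=\infty$ and glue them, which gives the general part of theorem \ref{B}. Section \ref{sec:asym} describes the tails of solutions. It is used for the nodal theory on strips in section \ref{sec:strips} and for theorem \ref{D} in section \ref{sec:generic}. The applications, including theorem \ref{C}, are in section \ref{sec:appl}.

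\section{The extended problem}\label{sec:extended}

\subsection{Adding the infinite speed}

Replacing $u(t)$ by $u(ct)$ and setting $\eps=c^{-2}$ turns \eqref{TWE} into
\begin{equation}\label{eps}
\eps u_{tt}-u_t+\Delta u+f(x,u)=0 .
\end{equation}
For $\eps=0$ this is \eqref{PE}. We fix $\eps_0>0$, and all constants will be uniform in $\eps\in[0,\eps_0]$. Bounded solutions are smooth, and the function $\cE=E(u)-\frac\eps2\|u_t\|_{L^2}^2$ satisfies $\frac{d}{dt}\cE=-\|u_t\|_{L^2}^2$. For a wave from $z$ to $z'$ this gives
\begin{equation}\label{energy}
E(z')\le\cE\le E(z),\qquad \iint|u_t|^2\,dx\,dt=E(z)-E(z')>0 .
\end{equation}

Let $Y=C(\overline\Omega,\R^n)$, with norm $\|\cdot\|$. Put $A=1-\Delta$ and $g(u)=f(\cdot,u)+u$. Let $p_{\eps,s}$ be the Gaussian measure on $\R$ with mean $s$ and variance $2\eps s$. On bounded functions, the inverse of $-\eps\partial_t^2+\partial_t+A$ is
\begin{equation}\label{green}
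G_\eps h=\int_0^\infty e^{-sA}(p_{\eps,s}*h)\,ds=k_\eps*h .
\end{equation}
The bounded solutions of \eqref{eps} are thus the bounded continuous solutions of $u=G_\eps g(u)$.

\begin{lemma}\label{kernel}
Let $Z$ be a finite set of hyperbolic stationary solutions. The following holds for all sufficiently small $\gamma>0$.
\begin{enumerate}
\item The kernel $k_\eps$ takes values in the compact operators on $Y$. The map $\eps\mapsto k_\eps$ into $L^1(e^{3\gamma|t|}dt;\mathcal L(Y))$ is continuous on $[0,\eps_0]$ and smooth for $\eps>0$.
\item For $z\in Z$, the operator $-\eps\partial_t^2+\partial_t-\Delta-f_u(x,z)$ is inverted by a convolution $G^z_\eps$. Its kernel $k^z_\eps$ takes values in the compact operators and is bounded in the same space, uniformly in $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$ the operators $e^{-sA}$ are compact, norm continuous in $s$, and of norm at most $e^{-s}$. We have $\int e^{3\gamma|t|}p_{\eps,s}(dt)\le2e^{\gamma's}$, where $\gamma'=3\gamma+9\eps_0\gamma^2$. Hence the map $\kappa\mapsto\int_0^\infty p_{\eps,s}\,\kappa(s)\,ds$ is uniformly bounded from $L^1(e^{\gamma's}ds)$ to $L^1(e^{3\gamma|t|}dt)$. It depends continuously on $\eps\ge0$ when $\kappa$ is continuous with compact support in $(0,\infty)$, and by density for all $\kappa$. Smoothness for $\eps>0$ follows by differentiating the Gaussian. This proves (1).

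On the negative spectral subspace of $\Delta+f_u(x,z)$ the same formula applies, with the decaying semigroup of this operator in place of $e^{-sA}$. For each of the finitely many eigenvalues $\mu>0$ we factor
\[
-\eps\partial_t^2+\partial_t-\mu=-\mu(1-\partial_t/\nu_1)(1-\partial_t/\nu_2),
\]
where $\nu_{1,2}$ are the roots of $\eps\nu^2-\nu+\mu$; one factor is absent if $\eps=0$. Each factor is inverted by the kernel $\nu e^{\nu t}\mathbf 1_{t<0}$. Since $\operatorname{Re}\nu$ is bounded below by a positive constant and $|\nu|/\operatorname{Re}\nu$ is bounded, (2) follows.
\end{proof}

From now on $\gamma$ is as in lemma \ref{kernel}, with $Z$ containing the stationary solutions under discussion.

\subsection{Exponential decay}

\begin{lemma}\label{decay}
Given $z\in Z$ and $R$, there are $\delta,C>0$ with the following property. If $u$ solves \eqref{eps} on $\R$, $|u|\le R$, and $\|u(t)-z\|\le\delta$ for $t\ge0$, then $\|u(t)-z\|\le Ce^{-2\gamma t}$ for $t\ge0$. The analogous statement holds for $t\le0$.
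\end{lemma}

\begin{proof}
We have $u-z=G^z_\eps[f(u)-f(z)-f_u(z)(u-z)]$. So the bounded function $y(t)=\|u(t)-z\|$ satisfies
\[
y\le\|k^z_\eps\|*\big(Ce^{-2\gamma t}+C\delta y\big).
\]
For small $\delta$ we may iterate this inequality, and the resulting geometric series gives the claim.
\end{proof}

\subsection{Fredholm theory}\label{sec:fredholm}

Let $X$ be the space of continuous $w:\R\to Y$ with $e^{\gamma|t|}\|w(t)\|\to0$ as $|t|\to\infty$, with norm $\sup e^{\gamma|t|}\|w(t)\|$. For distinct $z,z'\in Z$, let $\cP(z,z')$ be the affine space over $X$ of paths that tend to $z$ at $-\infty$ and to $z'$ at $+\infty$ at this rate. Define
\[
\cF_\eps:\cP(z,z')\to X,\qquad \cF_\eps(u)=u-G_\eps g(u).
\]
This map is smooth. On bounded sets it depends continuously on $\eps\in[0,\eps_0]$ in the $C^1$ norm. By lemma \ref{decay}, its zeros are exactly the waves from $z$ to $z'$. A wave is \emph{transverse} if $D\cF_\eps(u)$ is onto.

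\begin{lemma}\label{fred}
The operator $D\cF_\eps(u)$ is Fredholm of index $m(z)-m(z')$. If $u$ is a wave, the functionals $\xi$ annihilating its range correspond bijectively, through $\xi(G_\eps h)=\iint\psi\cdot h$, to the exponentially decaying solutions of
\begin{equation}\label{adj}
\eps\psi_{tt}+\psi_t+\Delta\psi+f_u(x,u)\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $D_z=I-G_\eps g_u(z)$ has the inverse $I+G_\eps^zg_u(z)$. Let $\chi_-+\chi_+=1$ be a partition of unity with $\chi_\pm=1$ near $\pm\infty$. By lemma \ref{kernel} and the Arzel\`a--Ascoli theorem, our convolutions become compact on $X$ when composed with a multiplier that vanishes at infinity, and they commute with $\chi_\pm$ modulo compact operators. Hence $\chi_-D_z^{-1}+\chi_+D_{z'}^{-1}$ is a parametrix for $D\cF_\eps(u)=I-G_\eps g_u(u)$.

A functional $\xi$ on $X$ is a measure. It annihilates the range if and only if $\xi=g_u(u)\psi$, where $\psi=G_\eps^*\xi$. In that case $\psi=G_\eps^*(g_u(u)\psi)$, so $\psi$ is a classical solution of \eqref{adj} with $\|\psi(t)\|\le Ce^{\gamma|t|}$. The iteration in the proof of lemma \ref{decay} then shows that $\psi$ decays like $e^{-2\gamma|t|}$. Conversely, a decaying solution $\psi$ defines such a functional $\xi=g_u(u)\psi$.

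The index is independent of $u$ and $\eps$, by continuity. Take $\eps=0$ and a smooth path $u$. The kernel and cokernel then consist of the decaying solutions of the linear parabolic equation and of its adjoint. The difference of their dimensions is the spectral flow $m(z)-m(z')$; see \cite{RS}.
\end{proof}

In particular, transversality does not depend on $\gamma$. For $\eps=0$ it is the usual transversality of stable and unstable manifolds \cite{Henry,BP}.

To remove translations, choose a continuous affine function $l:Y\to\R$ with $l(z)=0$ and $l(z')=1$, and set
\begin{equation}\label{phase}
\pi(u)=\int_\R\big(l(u(t))-\mathbf 1_{t>0}\big)\,dt .
\end{equation}
Then $\pi(u(\cdot+s))=\pi(u)+s$. So the zeros of $(\cF_\eps,\pi)$ represent the waves up to translation. A transverse wave of index one gives a nondegenerate zero, since its kernel is spanned by $u_t$ and $D\pi(u_t)=1$.

\section{Regularity and compactness}\label{sec:compact}

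\subsection{Bounds uniform in the speed}

The first step in the proof below is that of \cite[section 3]{BBV}. What we need in addition is uniformity as $c\to\infty$.

\begin{lemma}\label{bound}
Assume (f1) or (f2), and let $a\le b$. There is an $R$ such that $|u|\le R$ for all stationary solutions with energy in $[a,b]$, and for all waves between them with $\eps\in[0,\eps_0]$. Under (f2) the bound also holds for bounded solutions of \eqref{PE} on a half-line $(-\infty,T]$ with $E(u(t))\in[a,b]$.
\end{lemma}

\begin{proof}
Under (f1), apply the maximum principle to $|u|^2$. This gives the bound with the constant $R$ of (f1).

Assume (f2). By \eqref{energy} we have $\iint u_t^2\le b-a$ and
\[
\int_\Omega|\nabla u|^2\le2b+\eps\int_\Omega u_t^2+\frac2q\int_\Omega f\eta(u)+C .
\]
Let $\varphi(t)$ be a translate of a fixed cutoff function, and put $J=\iint\varphi^2f\eta(u)$. Testing \eqref{eps} with $\varphi^2\eta(u)$ gives
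\[
J=\iint\varphi^2\eta'(u)\big(\eps u_t^2+|\nabla u|^2\big)+(2\eps\varphi\varphi'+\varphi^2)\eta(u)u_t\le C+\frac2qJ+C\|\varphi u\|_{L^2}.
\]
Since $J\ge C^{-1}\iint\varphi^2|u|^q-C$ and $q>2$, both $J$ and $\|\varphi u\|_{L^2}$ are bounded. Therefore $u$ is bounded in $H^1((t,t+1)\times\Omega)$, uniformly in $t$. By the Sobolev embedding, $g(u)$ is bounded in $L^2$ on these sets.

It follows that $(-\eps\partial_t^2+\partial_t+A)(\varphi u)$ is bounded in $L^2$. For real $\omega$ and $\lambda>0$ we have $|\eps\omega^2+i\omega+\lambda|\ge\max\{|\omega|,\lambda\}$. Hence $\varphi u$ is bounded in $H^1_tL^2_x\cap L^2_tH^2_x$, and so in $L^\infty_tH^1_x$. Then $g(u)$ is bounded in $L^\infty_tL^2_x$. Finally, \eqref{green} and the estimate $\|e^{-sA}\|_{L^2\to L^\infty}\le Cs^{-d/4}e^{-s/2}$ bound $u$ in $L^\infty$.

For $\eps=0$ the term containing $\varphi'$ is absent from $J$, and the linear estimates involve only the past. So the argument also works on $(-\infty,T]$.
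\end{proof}

\subsection{Broken waves}

\begin{lemma}\label{broken}
Let $f$ be regular and satisfy (f1) or (f2). Let $u_j$ be waves from $z$ to $z'$ with parameters $\eps_j\to\eps$ and $\pi(u_j)=0$. Then either a subsequence converges in $\cP(z,z')$, or there is a chain of at least two waves with parameter $\eps$ leading from $z$ to $z'$.
\end{lemma}

\begin{proof}
We have $|u_j|\le R$ by lemma \ref{bound}. By lemma \ref{kernel}, the solutions bounded by $R$, together with their parameters, form a compact set for locally uniform convergence. The set $Z$ of stationary solutions bounded by $R$ is compact and discrete, hence finite. Choose $\delta$ so small that the closed $\delta$-balls around the points of $Z$ are disjoint and lemma \ref{decay} applies.

There is a $\kappa>0$ such that
\[
\operatorname{dist}(u_j(t),Z)\ge\delta\quad\Longrightarrow\quad\int_{t-1/\kappa}^{t+1/\kappa}\|\partial_tu_j\|_{L^2}^2\ge\kappa .
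\]
Otherwise a limit of translates would be a stationary solution outside $Z$. By \eqref{energy}, the times at which $\operatorname{dist}(u_j(t),Z)\ge\delta$ are therefore covered by a bounded number of intervals of bounded length.

Along a subsequence, all these times lie within a bounded distance of some of them, $t_j^1<\dots<t_j^r$, whose differences tend to infinity. Moreover, the translates $u_j(t_j^i+\cdot)$ converge locally to nonstationary solutions. In between, $u_j$ remains in a single $\delta$-ball. By lemma \ref{decay}, the limits form a chain of $r$ waves from $z$ to $z'$.

If $r=1$, lemma \ref{decay} gives uniform decay at the rate $2\gamma$, so $u_j(t_j^1+\cdot)$ converges in $\cP(z,z')$. Then $t_j^1=\pi(u_j(t_j^1+\cdot))$ converges, and so does $u_j$.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Essential connections}

We use Smale's degree modulo two \cite{Smale}. Let $\Phi$ be a smooth Fredholm map of index zero between separable affine Banach spaces, and let $K$ be a compact, relatively open subset of $\Phi^{-1}(0)$. Then $\deg(\Phi,K)\in\mathbf Z_2$ is the parity of the number of preimages near $K$ of a small regular value. It has the following properties.
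\begin{enumerate}[label=(d\arabic*)]
\item If $K$ consists of nondegenerate zeros, the degree is the parity of their number. The degree of the empty set is $0$.
\item The degree of a product is the product of the degrees.
\item The set $K$ has arbitrarily small neighbourhoods $U$ such that every smooth map sufficiently $C^1$-close to $\Phi$ on $\overline U$ has a compact zero set in $U$, of the same degree.
\end{enumerate}
Property (d3) is homotopy invariance along the straight segment. The required properness holds because, locally, all these maps are small Lipschitz perturbations of a linear Fredholm operator.

\begin{definition}
Let $z,z'$ be hyperbolic, with $k=m(z)-m(z')\ge1$. We say that $z$ is \emph{essentially connected} to $z'$ at $\eps$ if there are a continuous affine map $\pi':\cP(z,z')\to\R^k$ and a compact, relatively open set $K$ of zeros of $(\cF_\eps,\pi')$ of degree $1$.
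\end{definition}

A single transverse wave $u$ gives an essential connection. Its kernel contains $u_t$, so $k\ge1$, and we may choose $\pi'$ to vanish at $u$ and to have injective derivative on the kernel.

\subsection{The glueing theorem}

\begin{theorem}\label{glue}
Fix $\eps\ge0$ and hyperbolic stationary solutions $z_0,\dots,z_r$, with $r\ge2$. Suppose that each $z_{i-1}$ is essentially connected to $z_i$. Then there are infinitely many waves from $z_0$ to $z_r$, distinct up to translation.
\end{theorem}

\begin{proof}
Let $\pi_i$ and $K_i$ be the data of the $i$-th connection. Let $T$ be large and put $\tau_i=iT$. For $u_i\in\cP(z_{i-1},z_i)$ write $\tilde u_i=u_i(\cdot-\tau_i)$, and define
\[
u=z_0+\sum_{i=1}^r(\tilde u_i-z_{i-1}),\qquad
N=g(u)-g(z_0)-\sum_{i=1}^r\big(g(\tilde u_i)-g(z_{i-1})\big).
\]
Then $u\in\cP(z_0,z_r)$. Since $z_i=G_\eps g(z_i)$, we have $\cF_\eps(u)=\sum_i\cF_\eps(\tilde u_i)-G_\eps N$. Choose a partition of unity $\chi_1,\dots,\chi_r$ on $\R$ such that $|t-\tau_i|\le1+\min_j|t-\tau_j|$ on the support of $\chi_i$. It suffices to solve
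\begin{equation}\label{system}
\cF_\eps(u_i)=G_\eps\big[(\chi_iN)(\cdot+\tau_i)\big],\qquad\pi_i(u_i)=0,\qquad i=1,\dots,r .
\end{equation}

We claim that, for $(u_1,\dots,u_r)$ in a bounded set,
\begin{equation}\label{interaction}
\|N(t)\|\le Ce^{-\gamma T/2}\max_je^{-\gamma|t-\tau_j|},
\end{equation}
and that the same bound holds for the derivative
\[
DN[w]=\sum_j\big(g_u(u)-g_u(\tilde u_j)\big)\,w_j(\cdot-\tau_j)
\]
in directions $w_j$ of norm at most one in $X$.

Let $\tau_i\le t\le\tau_{i+1}$, and put $\alpha=e^{-\gamma(t-\tau_i)}$ and $\beta=e^{-\gamma(\tau_{i+1}-t)}$. Then $\alpha\beta=e^{-\gamma T}$. At time $t$ we have $v=\tilde u_i-z_i=O(\alpha)$ and $v'=\tilde u_{i+1}-z_i=O(\beta)$. All other pieces are within $O(e^{-\gamma T})$ of one of their limits. Therefore
\[
N=g(z_i+v+v')-g(z_i+v)-g(z_i+v')+g(z_i)+O(e^{-\gamma T})=O(e^{-\gamma T}).
\]
In $DN[w]$ the terms $j=i$ and $j=i+1$ are $O(\alpha\beta+e^{-\gamma T})$, and the others are $O(e^{-\gamma T})$. As $\max\{\alpha,\beta\}\ge e^{-\gamma T/2}$, the claim holds for these $t$. For $t\le\tau_1$, all pieces and directions other than the first contribute $O(e^{-\gamma T}e^{-\gamma|t-\tau_1|})$, which gives the claim as well. The case $t\ge\tau_r$ is symmetric.

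By \eqref{interaction}, the right hand side of \eqref{system} tends to zero in $C^1$ on bounded sets as $T\to\infty$. The unperturbed system has degree $1$ at $K_1\times\dots\times K_r$, by (d2). By (d3), the system \eqref{system} has a solution near this set for every large $T$.

The resulting wave spends a time at least $T-C$ in a fixed small ball around $z_1$. Any single wave from $z_0$ to $z_r$ spends only a finite time there, so we obtain infinitely many distinct waves.
\end{proof}

\subsection{Continuation in the speed}\label{sec:cont}

\begin{proof}[Proof of theorem \ref{B}, except for the statement about strips]
Let $\eps_0=c^{-2}$, let $z_0,\dots,z_r$ be the cascade, and suppose that alternative (2) fails.

Fix $i$, and consider a chain of waves from $z_{i-1}$ to $z_i$ with parameter $\eps\in[0,\eps_0]$. All its states have energies in $[E(z'),E(z)]$, so each of its waves has index at least $1$. The indices add up to $1$, and the chain consists of a single wave. By lemma \ref{broken}, the set
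\[
\big\{(\eps,u)\in[0,\eps_0]\times\cP(z_{i-1},z_i):\ \cF_\eps(u)=0,\ \pi(u)=0\big\}
\]
is compact. By (d3), the degree of the full zero set of $(\cF_\eps,\pi)$ is locally constant in $\eps$. At $\eps=0$ it equals $1$, by (d1) and the definition of an odd cascade.

So $z_{i-1}$ is essentially connected to $z_i$ at $\eps_0$. For $r=1$ this gives a wave, and for $r\ge2$ we apply theorem \ref{glue}.
\end{proof}

\section{Unique continuation and asymptotics}\label{sec:asym}

For the linear analysis at a fixed finite speed we return to the variables of \eqref{TWE}. Let $w$ be the derivative $u_t$ of a wave, or the difference between a wave and a stationary solution. Then $w_{tt}-cw_t+\Delta w+Vw=0$, where $V$ is $f_u$ or an average of $f_u$. By lemma \ref{decay}, $V$ converges exponentially as $t\to\pm\infty$. Both $v=e^{-ct/2}w$ and, for a solution $\psi$ of the adjoint equation, $v=e^{ct/2}\psi$ satisfy
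\begin{equation}\label{lin}
v_{tt}+\Delta v=Q(t,x)v,\qquad Q=\tfrac14c^2-V .
\end{equation}

Suppose $Q$ is bounded and $\|Q(t)-Q_+\|\le Ce^{-\delta t}$ for $t\ge0$, with $Q_+$ smooth and symmetric. Put $B=-\Delta+Q_+$. The \emph{modes} of the limit equation are the functions $e^{\pm\sigma t}\phi$ with $B\phi=\sigma^2\phi$, together with $t\phi$ when $\sigma=0$. The following lemma is in the spirit of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{asym}
Let $v\not\equiv0$ solve \eqref{lin} on $\R\times\Omega$ and grow at most exponentially as $t\to+\infty$. Then there are $\beta\in\R$ and a nonzero finite combination $v_+$ of modes, with exponents of real part $\beta$, such that $v-v_+$ and its first derivatives are $o(e^{\beta t})$, uniformly in $x$. The analogous statement holds as $t\to-\infty$.
\end{lemma}

\begin{proof}
Put $\beta=\limsup t^{-1}\log\|v(t)\|_{L^2}$, and suppose first that $\beta=-\infty$. Let $y=\chi v$, where $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge0$, and put $h=y_{tt}-By$. Fix $b>0$. On an eigenspace of $B$ with eigenvalue $\sigma^2$ we use the representation
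\[
y(t)=-\int_\R\frac{e^{-\sigma|t-s|}}{2\sigma}h(s)\,ds\quad\text{if }\sigma^2>b^2,\qquad
y(t)=\int_t^\infty\frac{\sinh\sigma(s-t)}{\sigma}h(s)\,ds\quad\text{if }\sigma^2\le b^2 .
\]
After multiplication by $e^{b(t-s)}$, both kernels are bounded by $1/(2b)$. Hence
\[
\sup_te^{bt}\|y(t)\|_{L^2}\le\frac1{2b}\int_\R e^{bs}\|h(s)\|_{L^2}\,ds\le\frac Cb\Big(1+\sup_te^{bt}\|y(t)\|_{L^2}\Big),
\]
with $C$ independent of $b$. Letting $b\to\infty$ shows that $v=0$ for $t>0$. The cutoff can be placed anywhere, so $v\equiv0$, a contradiction.

Thus $\beta$ is finite, and $h=v_{tt}-Bv=O(e^{(\beta-\delta/2)t})$. Choose $\beta'\in(\beta-\delta/2,\beta)$ such that no exponent has its real part in $[\beta',\beta)$. Solve $y_{tt}-By=h$ on $t\ge0$ by variation of constants, integrating from $+\infty$ for the exponents with real part greater than $\beta'$ and from $0$ for the others. This gives a solution $y=O(e^{\beta't})$.

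The difference $v-y$ solves the limit equation and has growth exponent $\beta$. It therefore equals $v_++O(e^{\beta't})$ in $L^2(\Omega)$, with $v_+$ as stated. Elliptic estimates for $v-v_+$ give the uniform bounds.
\end{proof}

\section{Waves on strips}\label{sec:strips}

\subsection{The parabolic equation}

We quote the following results for \eqref{PE} on a strip, with $f$ regular and satisfying (f1).
\begin{enumerate}[label=(p\arabic*)]
\item Every heteroclinic orbit is transverse, and so has index at least $1$ \cite{Henry,Angenent}.
\item If $m(z)=m(z')+1$, there is at most one orbit from $z$ to $z'$ up to translation. If there is an orbit from $z$ to $z'$, of any index, then there is a chain of orbits of index $1$ from $z$ to $z'$ \cite{BF,FR}.
\item Conditions (2) and (3) of theorem \ref{A} are equivalent \cite{Wolfrum}; see also the appendix of \cite{FR2}.
\end{enumerate}

To use these under (f2), fix $z,z'$ and take $R$ from lemma \ref{bound} for the interval $[E(z'),E(z)]$. Choose a regular nonlinearity $\tilde f$ which satisfies (f1) and equals $f$ for $|u|\le R+1$. Regularity can be arranged by the usual Sard--Smale argument, with perturbations that vanish for $|u|\le R+1$. Let $\tilde E$ be the corresponding energy, normalised to agree with $E$ on functions bounded by $R+1$.

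\begin{lemma}\label{trunc}
The parabolic equations for $f$ and for $\tilde f$ have the same chains of heteroclinic orbits from $z$ to $z'$.
\end{lemma}

\begin{proof}
A chain for $f$ is bounded by $R$, so it is a chain for $\tilde f$. Along a chain for $\tilde f$ we have $\tilde E\in[E(z'),E(z)]$. If its first orbit reached the norm $R+1$, it would solve \eqref{PE} for $f$ up to the first such time, contradicting the last statement of lemma \ref{bound}. So this orbit is an orbit for $f$, and it is bounded by $R$. The same argument applies to each of the following orbits in turn.
\end{proof}

Thus (p1) and (p2) also hold under (f2). By (p1), no wave of infinite speed has index at most $0$. By (p1) and (p2), each orbit gives rise to an odd cascade. This completes the proof of theorem \ref{B}.

\subsection{Nodal properties}

Consider \eqref{lin} on a strip. Assume that $\inf Q>0$ and that $Q$ converges exponentially to $Q_\pm$ as $t\to\pm\infty$. The eigenvalues of $-\partial_x^2+Q_\pm$ are positive and simple. The eigenfunction $\phi_j^\pm$, $j\ge0$, has $j$ simple zeros, and we normalise it by $\phi_j^\pm(0)=1$. By lemma \ref{asym}, a nonzero solution of at most exponential growth satisfies
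\begin{equation}\label{ends}
v(t,\cdot)=e^{\beta_\pm t}\big(\alpha_\pm\phi^\pm_{j_\pm}+o(1)\big)\quad\text{in }C^1[0,L],\qquad t\to\pm\infty .
\end{equation}
Here $\alpha_\pm\ne0$, and $\beta_\pm^2$ is the eigenvalue belonging to $\phi^\pm_{j_\pm}$.

\begin{lemma}\label{nodal}
If $\beta_+<0$, then $\beta_-<0$ and $j_+\le j_-$. If moreover $j_+=j_-$, then $\alpha_+\alpha_->0$. Symmetrically, if $\beta_->0$, then $\beta_+>0$ and $j_-\le j_+$.
\end{lemma}

\begin{proof}
Since $Q>0$ and $v_x=0$ on the boundary, $|v|$ has no positive local maximum in the closed strip. So $v$ cannot decay at both ends, and $\beta_+<0$ implies $\beta_-<0$.

Choose points $0<x_0<\dots<x_{j_+}<L$ at which $\phi^+_{j_+}$ has the signs $(-1)^i$. Take $T$ so large that $v$ has the sign of $(-1)^i\alpha_+$ on the ray $[T,\infty)\times\{x_i\}$, and that $v(-T,\cdot)$ has exactly $j_-$ sign changes, starting with the sign of $\alpha_-$.

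The component of $\{v\ne0,\ t\ge-T\}$ that contains the $i$-th ray meets the segment $t=-T$. Otherwise $|v|$, which tends to zero as $t\to\infty$, would have a positive local maximum in it. Hence there is a simple arc in this component which starts at a point $(-T,x_i')$, runs through the open half-strip, and eventually coincides with the ray.

Consecutive arcs are disjoint, because $v$ has opposite signs on them. By the Jordan curve theorem, $x_0'<\dots<x'_{j_+}$. Thus $v(-T,\cdot)$ takes $j_++1$ alternating signs, beginning with that of $\alpha_+$. This proves the first two statements, and the last one follows by reversing $t$.
\end{proof}

\begin{lemma}\label{sturm}
Under the hypotheses of theorem \ref{A}, let $u$ be a wave of speed $c$ from $z$ to $z'$. Then $u$ is transverse and condition (3) of theorem \ref{A} holds.
\end{lemma}

\begin{proof}
All waves and stationary solutions are bounded by $R$. So in each application of \eqref{lin} we have $Q\ge\frac14c^2-\Lambda>0$. For a stationary solution $y$, let $\mu_0(y)>\mu_1(y)>\cdots$ be the eigenvalues of $\partial_x^2+f_u(x,y)$. Then $\mu_j(y)>0$ exactly when $j<m(y)$. For the linearisation along $u$ we have
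\[
\beta_-^2=\tfrac14c^2-\mu_{j_-}(z),\qquad\beta_+^2=\tfrac14c^2-\mu_{j_+}(z').
\]

\emph{The index.} Take $v=e^{-ct/2}u_t$. Since $u_t$ decays at both ends, $\beta_+<-c/2<\beta_-$. Lemma \ref{nodal} gives $\beta_-<0$ and $j_+\le j_-$. Hence $\mu_{j_+}(z')<0<\mu_{j_-}(z)$, and
\[
m(z')\le j_+\le j_-<m(z).
\]

\emph{Transversality.} Suppose $\psi\not\equiv0$ is a decaying solution of the adjoint equation, and take $v=e^{ct/2}\psi$. Now $\beta_+<c/2<\beta_-$. Lemma \ref{nodal} gives $\beta_+>0$ and $j_-\le j_+$. Hence $m(z)\le j_-\le j_+<m(z')$, which contradicts the previous step. By lemma \ref{fred}, $u$ is transverse.

\emph{Blocking.} Let $y\ne z,z'$ be stationary, and take $v=e^{-ct/2}(u-y)$. In \eqref{ends} we then have $\beta_\pm=-c/2$, and the limiting profiles are $z-y$ and $z'-y$. If $\cZ(z-y)=\cZ(z'-y)$, lemma \ref{nodal} shows that these two functions have the same sign at $x=0$. So $y(0)$ does not lie between $z(0)$ and $z'(0)$.
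\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Lemma \ref{sturm} shows that (1) implies (3), and (3) is equivalent to (2) by (p3). By lemma \ref{sturm} and (p1), every wave with speed in $[c,\infty]$ is transverse and has positive index. Hence (2) implies (1), by theorem \ref{B}. The manifold structure follows from lemma \ref{fred} and the implicit function theorem.

Let $m(z)=m(z')+1$. As in section \ref{sec:cont}, the zeros of $(\cF_\eps,\pi)$ with $\eps\in[0,c^{-2}]$ form a compact set, and now they are all nondegenerate. Their number is therefore independent of $\eps$. It is at most one, by (p2). The optimality of the factor $4$ is shown in section \ref{sec:sharp}.
\end{proof}

\section{Generic properties}\label{sec:generic}

\subsection{Local perturbations detect the cokernel}

The value of a local perturbation at a point $(x,u)$ is felt at every time at which the wave takes that value, and these contributions might cancel. We show that the contribution of the tail cannot be cancelled by the others.

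\begin{lemma}\label{test}
Let $u$ be a wave of finite speed between hyperbolic stationary solutions $z$ and $z'$. Let $\psi\not\equiv0$ be a decaying solution of the adjoint equation, and let $Z$ be a finite set of stationary solutions containing $z$ and $z'$. Then there is an $h\in\cH$ such that $\nabla_uh$ vanishes near the graph of each element of $Z$, and
\[
\iint\psi\cdot\nabla_uh(x,u)\,dx\,dt\ne0 .
\]
\end{lemma}

\begin{proof}
Put $w=u-z'$. We use Aronszajn's theorem \cite{Aronszajn}: a nonzero vector-valued solution of $|\Delta y|\le C(|y|+|\nabla y|)$ on a connected open set has no zero of infinite order. In particular, the zero set of a smooth such solution has measure zero.

\emph{Step 1.} Almost every $x_0\in\Omega$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $z(x_0)\ne z'(x_0)$;
\item $w(t,x_0)=e^{-\nu t}(e+o(1))$ and $w_t(t,x_0)=-\nu e^{-\nu t}(e+o(1))$ as $t\to\infty$, for some $\nu>0$ and some nonzero $e\in\R^n$;
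\item $\psi(t,x_0)$ does not decay faster than every exponential as $t\to\infty$;
\item $w(\cdot,x_0)$ and $w_t(\cdot,x_0)$ have no common zero.
\end{enumerate}
Property (a) follows from Aronszajn's theorem. Properties (b) and (c) follow from lemma \ref{asym}, since eigenfunctions vanish only on null sets. In (b), the leading exponent of $e^{-ct/2}w$ has real part less than $-c/2$, and so it is real.

For (d), consider first the points where $w=w_t=0$ and $\nabla_xw_i\ne0$ for some component $w_i$. These are critical points of the projection of the hypersurface $\{w_i=0\}$ to $\Omega$. By Sard's theorem they project to a null set.

At any other common zero, $w$ vanishes to a finite order $k\ge2$, and its leading Taylor polynomial in $(t,x)$ is harmonic. So some derivative $y$ of order $k-2$ of a component of $w$ has zero gradient and a nonzero traceless Hessian at that point. This Hessian has rank at least two, so two components of $\nabla y$ cut out a submanifold of dimension $d-1$ through the point. Countably many such submanifolds cover all these points, and their projections are null sets.

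\emph{Step 2.} Fix such an $x_0$. For $\ell\in\R^n$ put $\zeta(t)=\ell\cdot w(t,x_0)$ and $\omega(t)=\ell\cdot\psi(t,x_0)$. For almost every $\ell$ we have $\zeta(-\infty)\ne0$ and $\ell\cdot e\ne0$, the function $\omega$ does not decay faster than every exponential, and all zeros of $\zeta$ are simple. The last property follows from the parametric Sard theorem where $w(t,x_0)\ne0$, and from (d) at the remaining, isolated, times. Fix such an $\ell$ with $\ell\cdot e>0$.

Then $\zeta$ has finitely many zeros, and it decreases to $0$ for large $t$. For small $s\ne0$ the equation $\zeta(t)=s$ has one solution near each zero of $\zeta$. If $s>0$ it has exactly one more solution $t(s)$, which is large. Therefore
\[
J(s):=\sum_{\zeta(t)=s}\frac{\omega(t)}{|\zeta'(t)|}=J_0(s)+\mathbf 1_{s>0}\,\frac{\omega(t(s))}{|\zeta'(t(s))|},
\]
where $J_0$ is smooth in a full neighbourhood of $s=0$.

Suppose $J(s)=0$ for all small $s\ne0$. Then $J_0$ vanishes for $s<0$, so $J_0(s)=O(|s|^M)$ for every $M$. For $s>0$ this gives $\omega(t)=O(\zeta(t)^M)=O(e^{-M\nu t})$ as $t\to\infty$, contrary to the choice of $\ell$. So there are arbitrarily small $s_1\ne0$ with $J(s_1)\ne0$.

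\emph{Step 3.} Choose $s_1$ such that $s_*=\ell\cdot z'(x_0)+s_1$ differs from $\ell\cdot y(x_0)$ for all $y\in Z$. Let $H'$ be a narrow nonnegative bump function centred at $s_*$. By a change of variables,
\[
\int_\R\ell\cdot\psi(t,x)\,H'(\ell\cdot u(t,x))\,dt\ne0\qquad\text{at }x=x_0 .
\]
The integral has the same sign for $x$ near $x_0$. Take $h(x,u)=\chi(x)H(\ell\cdot u)$, with $\chi$ a narrow bump function at $x_0$, and cut it off outside a large ball in $\R^n$.
\end{proof}

\subsection{Transversality}

\begin{proof}[Proof of theorem \ref{D}]
We work with \eqref{eps} for $\eps>0$. Call a wave \emph{nondegenerate} if the derivative of $(\eps,u)\mapsto\cF_\eps(u)$ is onto there. Say that a wave from $z$ to $z'$ has \emph{class $k$} if $1/k\le\eps\le k$, $|u|\le k$, $\|z-z'\|\ge1/k$, and $u(t)$ is within $ke^{-|t|/k}$ of $z$ for $t\le0$ and of $z'$ for $t\ge0$. By lemma \ref{decay}, every wave of finite speed between hyperbolic states has some class.

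Let $O_k\subset\cH$ consist of those $h$ for which, with the potential $F+h$, all stationary solutions bounded by $k$ are hyperbolic and all waves of class $k$ are nondegenerate. We take $\gamma<1/k$. If $h_j\to h$, any sequence of stationary solutions bounded by $k$, or of waves of class $k$, for the potentials $F+h_j$ has a subsequence converging to one for $F+h$. The linearisations converge in norm. Hence $O_k$ is open.

To prove that $O_k$ is dense, we may start from an $h_0$ for which all stationary solutions are hyperbolic, since such $h_0$ are dense by the standard Sard--Smale argument. Let $Z$ be the finite set of stationary solutions bounded by $k$, and let $K$ be the compact set of pairs $(\eps,u)$ of class $k$. By lemmata \ref{fred} and \ref{test} and the compactness of $K$, there are $h_1,\dots,h_M$, with gradients vanishing near the graphs of $Z$, such that the smooth map
\[
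(a,\eps,u)\mapsto u-G_\eps\Big(u+\nabla_u\Big(F+h_0+\sum_ia_ih_i\Big)(\cdot,u)\Big)
\]
is a submersion along $\{0\}\times K$. Near this set its zeros form a manifold of finite dimension. By Sard's theorem, for almost every $a\in\R^M$ all its zeros near $K$ are nondegenerate waves. For small $a$, the stationary solutions bounded by $k$ are still those in $Z$, and by compactness all waves of class $k$ lie near $K$. So $O_k$ is dense.

Now let $h\in\bigcap_kO_k$. The stationary solutions are hyperbolic, hence countable. For each pair $z\ne z'$, the set of $(\eps,u)$ with $\eps>0$, $\cF_\eps(u)=0$ and $\pi(u)=0$ is a separable smooth manifold of dimension $m(z)-m(z')$. This proves (1). All waves are transverse at the common regular values of the projections of these manifolds to $\eps$, so (2) follows from Sard's theorem. Transverse waves give essential connections, and (3) follows from theorem \ref{glue}.
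\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Waves of index zero}

\begin{corollary}\label{cor:zero}
Let $f$ be regular and satisfy (f1), and suppose there is an odd cascade from $z$ to $z'$. Assume that for some $e\in(E(z'),E(z))$, equation \eqref{TWE} with $c=0$ has no bounded solution with $E(u)-\frac12\|u_t\|_{L^2}^2=e$. Then there is a wave of index at most $0$, with speed in $(0,\infty]$, whose end states have energies in $[E(z'),E(z)]$.
\end{corollary}

\begin{proof}
Otherwise theorem \ref{B} provides waves from $z$ to $z'$ with speeds tending to zero. Translate them so that $E(u)-\frac12\|u_t\|^2_{L^2}=e$ at $t=0$, in the variables of \eqref{TWE}. They are bounded by $R$, so by elliptic estimates a subsequence converges in $C^2_{\mathrm{loc}}$. The limit is a bounded solution for $c=0$ on the level $e$, a contradiction.
\end{proof}

On a strip the speed of this wave is at most $2\sqrt\Lambda$, by lemma \ref{sturm} and (p1). For the generic nonlinearities of theorem \ref{D}, a wave of finite speed obtained in this way has index exactly zero.

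\subsection{The model equations}

\begin{proof}[Proof of theorem \ref{C}]
The first nonlinearity satisfies (f1), and the second satisfies (f2).

\emph{Stationary solutions.} In both cases the periodic orbits of $y''+f(y)=0$ form one nested family around a centre, which is $a$ in case (1) and $0$ in case (2). Let $N\ge1$ be the Morse index of the centre; it is hyperbolic by the assumption on $L$. A nonconstant stationary solution consists of $k\ge1$ half-periods, or \emph{laps}, of a periodic orbit. Each such orbit carries two solutions $z_k^\pm$, and they have the same energy.

In case (1) the half-period increases to infinity, with positive derivative with respect to the amplitude \cite{Schaaf}. In case (2) the half-period at amplitude $A$ is
\[
2\int_0^1\Big(\lambda(1-s^2)+\tfrac2{p+1}A^{p-1}(1-s^{p+1})\Big)^{-1/2}ds ,
\]
which decreases to zero with negative derivative. So there is exactly one pair $z_k^\pm$ for each $k$ with $1\le k<N$ in case (1), and for each $k\ge N$ in case (2).

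For $y=z_k^\pm$, the function $y_x$ solves the linearised equation with Dirichlet conditions and has $k-1$ interior zeros. By Sturm's theorem, $m(y)$ is $k$ or $k+1$. Let $\varphi$ solve the linearised equation with $\varphi(0)=1$ and $\varphi'(0)=0$. Then $\varphi'(L)=-kT'y_{xx}(L)$, where $T'$ is the derivative of the half-period with respect to $y(0)$. Since $\varphi'(L)\ne0$, the solution $y$ is hyperbolic. The sign of $\varphi'(L)$ is $(-1)^{m(y)}$, which gives
\[
m(z_k^\pm)=k\quad\text{in case (1)},\qquad m(z_k^\pm)=k+1\quad\text{in case (2)}.
\]
In case (1) there are also the constants $0$ and $1$, of index $0$. We regard them as outermost orbits with zero laps.

\emph{Parabolic connections.} For two distinct stationary solutions, the zero number of their difference is the number of laps of the outer one. Indeed, at a crossing the outer solution has the steeper slope, so there is exactly one crossing on each of its laps. Likewise $\cZ(z_k^+-z_k^-)=k$.

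Let $m(z)>m(z')$. Then one of $z,z'$ lies strictly outside the other; say it has $k$ laps, so that $\cZ(z-z')=k$. A stationary solution $y$ with $y(0)$ strictly between $z(0)$ and $z'(0)$ lies strictly inside the outer one. The zero number of its difference with the inner one is therefore not $k$. So condition (3) of theorem \ref{A} holds, and by (p3) there is an orbit of \eqref{PE} from $z$ to $z'$.

In case (2) we apply (p3) to $\tilde f$ and use lemma \ref{trunc}. The additional stationary solutions of $\tilde f$ play no role, because a solution with $|y(0)|\le R$ and $y'(0)=0$ remains bounded by $R$.

It follows that $m(z)>m(z')$ implies $E(z)>E(z')$. Solutions of equal index have equal energy, except that $E(1)<E(0)$ in case (1) with $a<\frac12$. So the only possible waves of index at most $0$ lead from $0$ to $1$. Theorem \ref{B} now proves (2). It also proves (1) for $z'\ne1$, since for $a<\frac12$ the state $1$ then lies below the relevant energy interval.

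\emph{Waves ending at $1$.} The planar front $U(t)=(1+e^{-t/\sqrt2})^{-1}$ leads from $0$ to $1$ with speed $c_*$. Let $u$ be a wave of speed $c$ from $z$ to $1$. By the maximum principle, $0\le u\le1$. Compare $u(x_0+cs,x)$ from below with a planar solution of the reaction-diffusion equation whose initial datum is zero near $-\infty$ and close to $1$ near $+\infty$. By Fife and McLeod \cite{FM}, this planar solution converges uniformly to $U(x_0+c_*s-\xi)$ for some $\xi$. Hence $c\ge c_*$, and $u\ge U(\cdot-\xi)$ if $c=c_*$.

If $z=0$, the same comparison from above gives $c\le c_*$. So waves of index $0$ have speed $c_*$, and theorem \ref{B} provides waves from every $z$ with $m(z)>0$ to $1$ for all $c>c_*$.

It remains to exclude $c=c_*$ when $z\ne0$, in which case $z>0$. Let $\xi_0$ be the least $\xi$ with $u\ge U(\cdot-\xi)$; it exists because $u\not\equiv1$. By the strong maximum principle and since $z>0$, the function $u-U(\cdot-\xi_0)$ has a positive infimum on each half-strip $t\le T$. So $u\ge U(\cdot-\xi)$ there for some $\xi<\xi_0$. For large $T$, both functions take their values on $t\ge T$ in an interval where $f'<0$, and the maximum principle extends the inequality to $t\ge T$. This contradicts the choice of $\xi_0$.
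\end{proof}

\subsection{Optimality of the threshold}\label{sec:sharp}

Fix $0<c<2$ and $L<\pi$. For small $\theta>0$, choose a smooth $f$ with $f(u)=u-u^3$ for $u\ge0$, with $f'\le1$, and with exactly one negative zero $-\theta$, at which $f'<0$. Then (f1) holds and $\Lambda=1$. Since $f'<\pi^2/L^2$, the only stationary solutions are the constants $-\theta$, $0$ and $1$, and they are hyperbolic. Equation \eqref{PE} has an orbit from $0$ to $1$.

Follow backwards the solution of $u''-cu'+f(u)=0$ that increases to $1$. Since $c<2$, it crosses $0$ with a positive slope, which does not depend on $\theta$. For small $\theta$ it therefore also crosses $-\theta$. By the monotone dependence of this orbit on $c$, the bistable front from $-\theta$ to $1$ has a speed greater than $c$. The comparison argument above then shows that no wave of speed $c$ ends at $1$. So the conclusion of theorem \ref{A} fails for this $f$, although $c^2/\Lambda$ can be as close to $4$ as we please.

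\end{document}
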